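\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tube}{Tube}

\begin{document}
\title[Permanence of property A and coarse embeddability]{A short proof of the
permanence theorems for property A and coarse embeddability of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deprez and Li proved that property A and coarse embeddability into Hilbert space can be
pulled back along a proper cocycle whose underlying pair has property A. They deduced
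permanence of both properties for lattices, co-amenable subgroups, extensions with a
property A quotient, and measure equivalence subgroups. We give a shorter, self-contained
proof in the same generality. The kernel obtained by averaging along the cocycle turns out
to be continuous already, so it does not have to be regularized. The properness of the
cocycle of a measure correspondence, which is the longest part of the original argument,
is reduced to one pigeonhole lemma.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

Coarse embeddings into Hilbert space go back to Gromov \cite{G93}, and Yu \cite{Yu00}
devised property A as a sufficient condition for the existence of such an embedding. For a
discrete group, property A amounts to having a topologically amenable action on a compact
space \cite{HR00}, and coarse embeddability implies the Novikov conjecture
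\cite{Yu00,STY02}. Roe \cite{R05} and Deprez and Li \cite{DL15} carried these notions over
to locally compact second countable (l.c.s.c.) groups. The definitions are recalled in
section \ref{sect:defs}. All coarse embeddings below are into Hilbert space.

Closed subgroups inherit both properties. The following theorem collects situations where
they also travel in other directions.

\begin{theorem}[{\cite[theorem 0.1]{DL14}}]\label{thm:cases}
Suppose that two l.c.s.c.\ groups $G$ and $H$ are related in one of the following ways.
\begin{enumerate}
\item $H$ is a lattice in $G$.
\item $H$ is a closed subgroup of finite covolume in $G$.
\item $H$ is a closed co-amenable subgroup of $G$.
\item $H$ is closed and normal in $G$, and $G/H$ has property A.
\item $H$ is the quotient of $G$ by a compact normal subgroup.
\item $G$ is a measure equivalence subgroup of $H$ (definition \ref{def:MC}).
\end{enumerate}
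Then property A and coarse embeddability each pass from $H$ to $G$.
\end{theorem}

Deprez and Li derive all six cases from one theorem about cocycles. Its statement needs two
notions, of which the first adapts a definition of Jolissaint \cite{J00}. Let
$G\actson(X,\mu)$ be a non-singular action on a standard probability space. A
\emph{cocycle} is a Borel map $\omega:G\times X\to H$ such that, for fixed $g,h\in G$, the
identity $\omega(gh,x)=\omega(g,hx)\omega(h,x)$ holds for almost every $x$.

\begin{definition}[\cite{DL14}]
Let $\cA$ be a family of Borel subsets of $X$. A cocycle $\omega$ is \emph{proper with
respect to $\cA$} if all $A,B\in\cA$ satisfy the two conditions below.
\begin{itemize}
\item[(P1)] For each compact $K\subset G$ there is a compact $L\subset H$ such that, for
every $g\in K$, we have $\omega(g,x)\in L$ for almost all $x\in A\cap g^{-1}B$.
\item[(P2)] For each compact $L\subset H$ there is a compact $K\subset G$ such that, for
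every $g\notin K$, we have $\omega(g,x)\notin L$ for almost all $x\in A\cap g^{-1}B$.
\end{itemize}
The family $\cA$ is \emph{large} if it is stable under finite unions and Borel subsets, and
contains sets of measure arbitrarily close to $1$.
\end{definition}

\begin{definition}[\cite{DL14}]\label{def:pair}
The pair $(G,X)$ has \emph{property A with respect to $\cA$} if, given a compact
$K\subset G$ and $\eps>0$, one can find $A\in\cA$ and a continuous family
$(\xi_g)_{g\in G}$ of unit vectors in $L^2(X,\mu)$ such that $\xi_g$ is supported in $gA$
and $\norm{\xi_g-\xi_h}<\eps$ for $g^{-1}h\in K$.
\end{definition}

The main theorem reads as follows.

\begin{theorem}[{\cite[theorems 0.7 and 6.2]{DL14}}]\label{thm:main}
Let $G\actson(X,\mu)$ be a non-singular action of an l.c.s.c.\ group, and let $\omega$ be a
cocycle for this action with values in an l.c.s.c.\ group $H$. Assume that, with respect to
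one and the same family $\cA$, the cocycle $\omega$ is proper and the pair $(G,X)$ has
property A. Then property A and coarse embeddability each pass from $H$ to $G$.
\end{theorem}

To reach case (6) of theorem \ref{thm:cases}, one also needs the next result.

\begin{theorem}[{\cite[theorem 4.1]{DL14}}]\label{thm:MC}
The cocycle associated with a measure correspondence between l.c.s.c.\ groups is proper
with respect to some large family.
\end{theorem}

We prove these three theorems without using any result of \cite{DL14}. As in that paper,
theorem \ref{thm:main} is obtained by averaging a kernel on $H$ over $X$, see formula
\eqref{eq:average}. This average is not new. It is a measurable form of the gluing
construction of Dadarlat and Guentner \cite[theorem 3.2]{DG07}, and its equivariant version
appears in Jolissaint's work \cite{J00,J14}. The simplification lies in the rest of the
argument.
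\begin{itemize}
\item In \cite{DL14}, the averaged kernel is not shown to be continuous. It has to be
exchanged for another kernel, built with a partition of unity
\cite[proposition 1.6]{DL14}. This step disappears here, because the average is continuous
as it stands.
\item We use kernels with values in $[0,1]$ that equal $1$ on the diagonal. The average
stays in this class, and both estimates that it must satisfy reduce to monotonicity of the
integral.
\item The original proof of theorem \ref{thm:MC} involves both cocycles of the
correspondence. It makes them strict, bounds each by a convolution estimate, and constructs
two further maps that exhibit them as inverse to each other. We need one cocycle and none
of these constructions. Conditions (P1) and (P2) are two applications of lemma
\ref{lem:overlap}, a direct consequence of Egorov's theorem.
\end{itemize}

Several ingredients have predecessors. Lemma \ref{lem:kernels} is a variant of
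\cite[proposition 2.1]{DG07} and \cite[theorem 1.5]{DL14}. Lemma \ref{lem:cont} is a case
of Moore's automatic continuity of measurable cocycles \cite{Mo76}. Lemma \ref{lem:overlap}
is an overlap argument in the style of Steinhaus, and its use for (P1) has the same
starting point as step 1 of \cite[theorem 4.1]{DL14}. Its use for (P2) extends an argument
that Jolissaint gave for discrete groups \cite[lemma 3.1]{J14}. Section \ref{sect:pairs}
and the deduction of theorem \ref{thm:cases} follow \cite{DL14}.

Among later work, measure correspondences are studied further in \cite{KKR18}, and proper
cocycles are applied to $L_p$ multipliers in \cite{WXY25}. Some property A cases of theorem
\ref{thm:cases} can also be reached through $C^*$-algebras, by combining \cite{KW99} with
\cite{BCL17}. That route rests on deeper results and does not treat coarse embeddability.

\section{Preliminaries on kernels and approximation properties}\label{sect:defs}

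All groups are l.c.s.c. Actions are Borel and non-singular, and it suffices that the action
axioms hold almost everywhere for fixed group elements. The Koopman representation $\pi$ of
such an action on a standard probability space is strongly continuous, being a measurable
unitary representation on a separable Hilbert space \cite[section A.6]{BHV08}. For
$K\subset G$ we put $\Tube(K)=\{(g,h)\mid g^{-1}h\in K\}$.

\begin{definition}\label{def:A}
A group $G$ has \emph{property A} if every compact $K\subset G$ and every $\eps>0$ admit a
continuous positive definite kernel $\kappa$ on $G$ that satisfies $\abs{\kappa-1}<\eps$ on
$\Tube(K)$ and vanishes outside $\Tube(K')$ for some compact $K'$.
\end{definition}

An equivalent definition \cite[theorem 2.3]{DL15} asks for a compact $C\subset G$ and a
continuous family $(\zeta_g)_{g\in G}$ of unit vectors in $L^2(G)$, with $\zeta_g$
supported in $gC$ and $\norm{\zeta_g-\zeta_h}<\eps$ on $\Tube(K)$. We use this form only
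for the quotient group in case (4) of theorem \ref{thm:cases}.

\begin{definition}
A group $G$ is \emph{coarsely embeddable} if there is a continuous map $u$ from $G$ to a
Hilbert space such that $\norm{u(g)-u(h)}$ is bounded on $\Tube(K)$ for each compact $K$,
and $\{g^{-1}h\mid\norm{u(g)-u(h)}<R\}$ is precompact for each $R>0$.
\end{definition}

We call a kernel $k:G\times G\to[0,1]$ \emph{normalized} if it is continuous, positive
definite and equal to $1$ on the diagonal. For $\delta\geq0$, we write
\[S_\delta(k)=\{g^{-1}h\mid k(g,h)>\delta\}.\]

\begin{lemma}\label{lem:kernels}
A group $G$ has property A (resp.\ is coarsely embeddable) if and only if every compact
$K\subset G$ and every $\eps>0$ admit a normalized kernel $k$ such that $k\geq1-\eps$ on
$\Tube(K)$ and $S_\delta(k)$ is precompact for $\delta=0$ (resp.\ for all $\delta>0$).
\end{lemma}

\begin{proof}
For property A, the condition is clearly sufficient. Conversely, take $\kappa$ as in
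definition \ref{def:A} for $K\cup\{e\}$ and a small $\eps'\in(0,1)$, and put
$k(g,h)=\abs{\kappa(g,h)}^2/(\kappa(g,g)\kappa(h,h))$. This kernel is normalized by the
Schur product theorem and the Cauchy--Schwarz inequality. It vanishes where $\kappa$ does,
and it is at least $(1-\eps')^2/(1+\eps')^2$ on $\Tube(K)$.

If $u$ is a coarse embedding, then $k(g,h)=\exp(-\tau\norm{u(g)-u(h)}^2)$ is positive
definite for all $\tau>0$ by Schoenberg's theorem \cite{S38}, and it satisfies the
condition when $\tau$ is small. Conversely, choose increasing compact sets $K_n$ whose
interiors cover $G$, and kernels $k_n$ as in the condition for $K_n$ and $2^{-n}$. Write
$k_n(g,h)=\inprod{\eta^n_g}{\eta^n_h}$ with unit vectors $\eta^n_g$, and set
$u(g)=\bigoplus_{n\geq1}(\eta^n_g-\eta^n_e)$. Then
\[\norm{u(g)-u(h)}^2=2\sum_{n\geq1}\bigl(1-k_n(g,h)\bigr).\]
The series converges uniformly on $\Tube(K)$ for each compact $K$. Hence $u$ is well
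defined and continuous, and the left hand side is bounded on $\Tube(K)$. If the left hand
side is less than an integer $m$, then $k_n(g,h)>\frac12$ for some $n\leq m$. So $g^{-1}h$
lies in the precompact set $\bigcup_{n\leq m}S_{1/2}(k_n)$.
\end{proof}

\section{Continuity of cocycles}

Let $\omega:G\times X\to H$ be any cocycle, and fix $g\in G$. The cocycle identity for the
product $(tg^{-1})g$ and Fubini's theorem give
\begin{equation}\label{eq:first}
\omega(g,x)=\omega(tg^{-1},gx)^{-1}\,\omega(t,x)
\qquad\text{for almost all }(t,x)\in G\times X.
\end{equation}
On the right hand side, $g$ enters only through a non-singular action on $G\times X$. This
makes $\omega$ continuous in $g$, in the following sense.

\begin{lemma}\label{lem:cont}
If $g_n\to g$ in $G$, then along a subsequence $\omega(g_n,x)\to\omega(g,x)$ for almost
every $x$.
\end{lemma}

\begin{proof}
Let $G$ act on $Z=G\times X$ by $g(t,x)=(tg^{-1},gx)$. Equip $Z$ with a probability measure
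equivalent to the product of Haar measure and $\mu$, and let $\pi$ be the Koopman
representation. For a bounded Borel function $f$ on $Z$, the function $z\mapsto f(gz)$
equals $\pi(g)^{-1}(f\cdot\pi(g)1)$, so it depends continuously on $g$ in $L^2(Z)$. Embed
$H$ topologically in $[0,1]^{\mathbb N}$ and apply this to the coordinates of
$\omega:Z\to H$. A diagonal subsequence then satisfies
$\omega(tg_n^{-1},g_nx)\to\omega(tg^{-1},gx)$ almost everywhere on $Z$. Now use
\eqref{eq:first} for $g$ and for all the $g_n$.
\end{proof}

\section{Measure correspondences and proper cocycles}

\begin{definition}[{\cite[definitions 3.1 and 3.5]{DL14}}]\label{def:MC}
A \emph{measure correspondence} between $G$ and $H$ is a non-singular
$(G\times H)$-space $\Omega$ with two measure class preserving Borel isomorphisms, defined
almost everywhere,
\[\varphi:X\times H\to\Omega\qquad\text{and}\qquad\psi:Y\times G\to\Omega.\]
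Here $(X,\mu)$ and $(Y,\nu)$ are standard probability spaces, and the groups carry Haar
measure. The map $\varphi$ is $H$-equivariant and $\psi$ is $G$-equivariant, for left
translation in the second variable. The \emph{associated} action $G\actson X$ and cocycle
$\omega:G\times X\to H$ are given, for each $g\in G$, by
\begin{equation}\label{eq:skew}
g\varphi(x,h)=\varphi\bigl(gx,h\,\omega(g,x)^{-1}\bigr)
\qquad\text{for almost all }(x,h).
\end{equation}
If the correspondence can be chosen so that the class of $\mu$ contains a $G$-invariant
probability measure, then $G$ is a \emph{measure equivalence subgroup} of $H$.
\end{definition}

Formula \eqref{eq:skew} makes sense because $G$ commutes with $H$. Indeed, if we write
$\varphi^{-1}(g\varphi(x,h))=(x',hc^{-1})$, then $x'$ and $c$ are essentially independent
of $h$, and their essential values are Borel in $(g,x)$ by Fubini's theorem.

From $\psi$ we retain a single map. Let $a:X\times H\to G$ be the $G$-coordinate of
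$\psi^{-1}\circ\varphi$, extended to an everywhere defined Borel map. For each $g\in G$,
formula \eqref{eq:skew} and the equivariance of $\psi$ give
\begin{equation}\label{eq:second}
g=a\bigl(gx,h\,\omega(g,x)^{-1}\bigr)\,a(x,h)^{-1}
\qquad\text{for almost all }(x,h)\in X\times H.
\end{equation}

The identities \eqref{eq:first} and \eqref{eq:second} have the same shape. Each expresses
the element that we want to bound as a quotient of two values of one Borel map, and each
has a free parameter. The next lemma chooses this parameter so that both values lie in a
fixed compact set.

\begin{lemma}\label{lem:overlap}
Let $G_1,G_2$ be groups and let $F:X\times G_1\to G_2$ be a Borel map. There is a large
family $\cA_F$ with the following property. For every $A\in\cA_F$ and every compact
$C\subset G_1$, there is a compact $M\subset G_2$ such that
\[\{t\in G_1\mid F(x,t)\in M\text{ and }F(y,tr^{-1})\in M\}\]
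has positive Haar measure for all $x,y\in A$ and all $r\in C$.
\end{lemma}

\begin{proof}
Let $m$ be a right Haar measure on $G_1$ and let $w>0$ be a continuous integrable function
on $G_1$. Write $G_2$ as an increasing union of compact sets $M_n$. The Borel functions
\[\rho_n(x)=\int_{\{t\,\mid\,F(x,t)\notin M_n\}}w\,dm\]
tend to $0$ pointwise. Let $\cA_F$ consist of the Borel sets on which they do so uniformly.
By Egorov's theorem, this family is large.

Fix a compact $V\subset G_1$ with $m(V)>0$. Given $A$ and $C$, let $b>0$ be the minimum of
$w$ on $V\cup VC^{-1}$, and choose $n$ with $\rho_n<\frac12b\,m(V)$ on $A$. For $x,y\in A$
and $r\in C$, each of the sets
\[\{t\in V\mid F(x,t)\notin M_n\}\qquad\text{and}\qquad
\{t\in V\mid F(y,tr^{-1})\notin M_n\}\]
has measure less than $\frac12m(V)$, where we use right invariance for the second one. The
rest of $V$ has positive measure, so we can take $M=M_n$.
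\end{proof}

\begin{proof}[Proof of theorem \ref{thm:MC}]
Put $F(x,t)=\omega(t,x)$ and $\cA=\cA_F\cap\cA_a$, which is again a large family. Since it
is stable under unions, we only need to check (P1) and (P2) for $A=B\in\cA$.

For (P1), let $M\subset H$ be given by lemma \ref{lem:overlap} for $F$, $A$ and $C=K$. Fix
$g\in K$. For almost every $x\in A\cap g^{-1}A$, identity \eqref{eq:first} holds for almost
every $t$. The lemma, with $y=gx$ and $r=g$, provides such a $t$ for which both
$\omega(t,x)$ and $\omega(tg^{-1},gx)$ lie in $M$. Hence $\omega(g,x)\in M^{-1}M$.

For (P2), let $M\subset G$ be given by lemma \ref{lem:overlap} for $a$, $A$ and $C=L$.
Suppose that $\omega(g,x)\in L$ for a non-null set of $x\in A\cap g^{-1}A$. Pick one such
$x$ for which \eqref{eq:second} holds for almost every $h$. The lemma, with $y=gx$ and
$r=\omega(g,x)$, provides such an $h$ for which both values of $a$ in \eqref{eq:second} lie
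in $M$. Hence $g\in MM^{-1}$.
\end{proof}

\section{Pairs with property A}\label{sect:pairs}

A pair $(G,X)$ is \emph{amenable} if its Koopman representation has almost invariant
vectors, uniformly on compact sets. A closed subgroup $H\subset G$ is \emph{co-amenable} if
the pair $(G,G/H)$ is amenable, see \cite{E72}. Whenever $\mu$ is $G$-invariant, the
constant function $1$ shows that $(G,X)$ is amenable.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item An amenable pair has property A with respect to every large family.
\item If $H$ is closed and normal in $G$ and the group $G/H$ has property A, then the pair
$(G,G/H)$ has property A with respect to the precompact Borel sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact $K\subset G$ and $\eps>0$.

(1) Take a unit vector $\xi$ with $\norm{\pi(g)\xi-\xi}<\eps/3$ for $g\in K$. As the family
is large, it contains a set $A$ such that $\xi'=1_A\xi/\norm{1_A\xi}$ is within $\eps/3$ of
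$\xi$. The vectors $\xi_g=\pi(g)\xi'$ satisfy definition \ref{def:pair}.

(2) Let $p:G\to G/H$ be the quotient map, and let $w>0$ be the density of $\mu$ with
respect to left Haar measure on $G/H$. Take unit vectors $\zeta_q\in L^2(G/H)$ as described
after definition \ref{def:A}, for $p(K)$ and $\eps$. The vectors
$\xi_g=w^{-1/2}\zeta_{p(g)}$ satisfy definition \ref{def:pair}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of theorem \ref{thm:main}]
We check the condition of lemma \ref{lem:kernels} for $G$. Fix a compact $K\subset G$ and
$\eps\in(0,1)$, and take $A$ and $(\xi_g)$ from definition \ref{def:pair}. After replacing
$\xi_g$ by $\abs{\xi_g}$, we have $\xi_g\geq0$ and $\inprod{\xi_g}{\xi_h}\geq1-\eps$ on
$\Tube(K)$. Let $L$ be given by (P1) for $K$ and $B=A$. Let $k_0$ be a normalized kernel on
$H$ given by lemma \ref{lem:kernels} for $L$ and $\eps$. Put
$c_g(x)=\omega(g^{-1},x)^{-1}$ and
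\begin{equation}\label{eq:average}
k(g,h)=\int_X\xi_g(x)\,\xi_h(x)\,k_0\bigl(c_g(x),c_h(x)\bigr)\,d\mu(x).
\end{equation}

\emph{The kernel $k$ is normalized.} It takes values in $[0,1]$ and equals $1$ on the
diagonal. It is positive definite, because the integrand is a positive definite kernel in
$(g,h)$ for each $x$. Suppose that $(g_n,h_n)\to(g,h)$. Then
$\xi_{g_n}\xi_{h_n}\to\xi_g\xi_h$ in $L^1(X,\mu)$. By lemma \ref{lem:cont}, we also have
$k_0(c_{g_n},c_{h_n})\to k_0(c_g,c_h)$ boundedly and almost everywhere along a subsequence.
So $k(g_n,h_n)\to k(g,h)$ along that subsequence. Since the original sequence was
arbitrary, $k$ is continuous.

\emph{The two estimates.} Fix $g,h\in G$ and put $r=g^{-1}h$. For almost every $x$ with
$\xi_g(x)\xi_h(x)>0$, the support condition and the cocycle identity give
\begin{equation}\label{eq:displacement}
h^{-1}x\in A\cap r^{-1}A\qquad\text{and}\qquad
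c_g(x)^{-1}c_h(x)=\omega(r,h^{-1}x).
\end{equation}
If $r\in K$, then (P1) shows that $c_g(x)^{-1}c_h(x)\in L$ for almost all these $x$.
Therefore
\[k(g,h)\geq(1-\eps)\inprod{\xi_g}{\xi_h}\geq1-2\eps.\]
Next, let $\delta\geq0$ be such that $S_\delta(k_0)$ is precompact. Let $K'$ be given by
(P2) for the closure of this set and $B=A$. If $r\notin K'$, then \eqref{eq:displacement}
shows that $k_0(c_g(x),c_h(x))\leq\delta$ for almost all these $x$. Therefore
\[k(g,h)\leq\delta\inprod{\xi_g}{\xi_h}\leq\delta,\]
which means that $S_\delta(k)\subset K'$. Taking $\delta=0$ settles property A, and taking
all $\delta>0$ settles coarse embeddability.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cases}]
In each case we supply the data needed for theorem \ref{thm:main}.

In cases (1)--(4), let $X=G/H$ with a quasi-invariant probability measure, chosen invariant
in cases (1) and (2). Let $\cA$ be the large family of precompact Borel sets. By
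\cite[lemma 1.1]{M52}, there is a Borel section $\sigma:G/H\to G$ that maps compact sets to
precompact sets. Put $\omega(g,x)=\sigma(gx)^{-1}g\,\sigma(x)\in H$. For
$x\in A\cap g^{-1}B$ we have
\[\omega(g,x)\in\sigma(B)^{-1}g\,\sigma(A)\qquad\text{and}\qquad
g\in\sigma(B)\,\omega(g,x)\,\sigma(A)^{-1}.\]
Since $H$ is closed, these inclusions give (P1) and (P2). The pair $(G,X)$ has property A
with respect to $\cA$ by lemma \ref{lem:pairs}.

In case (5), let $X$ be a point, let $\cA=\{X\}$ and $\xi_g=1$, and let $\omega$ be the
quotient map. Images and preimages of compact sets under this map are compact, which gives
(P1) and (P2).

In case (6), use the action and cocycle associated with the correspondence, with $\mu$
chosen invariant. Theorem \ref{thm:MC} provides a large family for which the cocycle is
proper. The pair is amenable, so it has property A with respect to this family by lemma
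\ref{lem:pairs}.
\end{proof}

\end{document}
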